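\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Long Lattice Paths without Collinear Triples:\\ A Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Write \(L(d)\) for the supremum of the number of steps in a path in \(\Z^d\) that moves only by standard basis vectors and never visits three collinear points. We give a short, deterministic proof that
\[
        \log_2\log_2 L(d)\ge \frac d2-2
\]
for every \(d\ge3\). This implies Korsky's bound, which has coefficient \(2/5\). The proof uses one linear map and one strictly convex function. It needs neither the probability estimates of the original proof nor the \(2\)-adic arithmetic by which \(L(d)\) has since been shown to be infinite for \(d\ge6\).
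\end{abstract}

\section{Introduction}

Points \(P_0,\ldots,P_n\in\Z^d\) form a \emph{standard-basis path} of length \(n\) if each difference \(P_t-P_{t-1}\) is one of \(e_1,\ldots,e_d\). We write \(L(d)\) for the supremum of \(n\) over all such paths with no three collinear vertices, and we set \(\log_2\infty=\infty\).

Without the requirement that the points form a path, avoiding collinear triples in a grid is the no-three-in-line problem \cite{GuyKelly1968}. For paths, much depends on the dimension. An infinite standard-basis path in the plane has arbitrarily many vertices on a line, by Montgomery's solution of a problem of Brown \cite{Brown1971,Montgomery1972}. In dimension three the number of vertices on a line can stay bounded, as Gerver and Ramsey showed \cite{GerverRamsey1979}; see also \cite{Lidbetter2024}.

For growing dimension, Korsky \cite[Theorem~1.1]{Korsky2026} proved that
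\begin{equation}\label{eq:korsky}
        \log_2\log_2 L(d)\ge \frac25d-C_0
\end{equation}
for an absolute constant \(C_0\) and all large \(d\). His construction is random, and its analysis rests on local Gaussian estimates for weighted sums. Cambie and Kalviainen \cite{CK2026} then found an infinite walk in \(\Z^3\) with sixteen allowed steps and no collinear triple. Shallit \cite{Shallit2026} deduced that \(L(16)=\infty\), and the three authors together proved that \(L(6)=\infty\) \cite{CKS2026}. These stronger results give a second route to \eqref{eq:korsky}. That route builds a walk in the Gaussian integers from binary expansions and proves a \(2\)-adic identity for the chords whose endpoints have the same state. It then tags the states to handle the other chords, compares the valuations of three slopes, and lifts the walk to standard basis steps.

Our purpose is to show that \eqref{eq:korsky} has a more elementary explanation, which also yields a larger coefficient and explicit constants.

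\begin{theorem}\label{thm:main}
For every \(d\ge3\),
\[
        \log_2\log_2 L(d)\ge \frac d2-2.
\]
In particular, \eqref{eq:korsky} holds with \(C_0=2\) for every \(d\ge3\).
\end{theorem}

The contribution is the proof. It constructs finite paths and does not recover \(L(6)=\infty\).

Record a path as a word \(X\), with one letter for each direction, and suppose that a letter \(\sigma\) occurs \(s\) times. Write down copies of \(X\) numbered \(0,\ldots,s\), separated by a new letter. In copy \(q\), change the last \(q\) occurrences of \(\sigma\) into a second new letter. Three collinear vertices of the new path would have to occupy the same position in their respective copies. But at any fixed position, the two new coordinates trace the graph of a strictly convex function. Thus two extra dimensions replace \(s\) by more than \(s^2/2\), and repeating the step proves the theorem.

The plan of repeating a word with a separator, splitting one letter, and iterating is Korsky's. So is the reduction to equal positions \cite[Lemma~2.1]{Korsky2026}, which we reprove by a projection. The new ingredient is the explicit convex splitting rule, which replaces his whole probabilistic argument. Using a parabola to avoid collinear triples is a classical idea, familiar from Erd\H{o}s's construction in \cite{Roth1951}. Convexity also appears in \cite{CKS2026}, where the corners of a square serve as tags for the states.

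Section~\ref{sec:words} fixes notation and a starting word, Section~\ref{sec:amplification} contains the construction, and Section~\ref{sec:iteration} iterates it. No outside result is used.

\section{Words and a Seed}\label{sec:words}

Let \(X=x_1\cdots x_n\) be a word over a finite alphabet \(\Sigma\). Its path in \(\Z^\Sigma\) has vertices
\[
        v_t(X)=e_{x_1}+\cdots+e_{x_t}\qquad(0\le t\le n).
\]
The coordinates of \(v_t(X)\) count the letters in the prefix of length \(t\). They sum to \(t\), so the vertices are distinct. Following \cite{Korsky2026}, we say that \(X\) is \emph{3-free} if no three of these vertices are collinear.

\begin{proposition}[Seed]\label{prop:seed}
The word \(\sigma a\sigma b\sigma a\sigma\) over \(\{\sigma,a,b\}\) is 3-free.
\end{proposition}

\begin{proof}
Its first four vertices are the corners \((0,0,0)\), \((1,0,0)\), \((1,1,0)\), \((2,1,0)\) of a parallelogram. The other four are their translates by \((2,1,1)\), in a parallel plane. A line through three vertices would meet one of the two planes twice and hence lie in it. No line contains three corners of a parallelogram.
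\end{proof}

\section{Amplification by a Convex Split}\label{sec:amplification}

\begin{proposition}[Amplification]\label{prop:amplification}
Let \(X\) be a 3-free word over \(\Sigma\) in which the letter \(\sigma\) occurs exactly \(s\) times, and let \(\#\) and \(\tau\) be two new letters. For \(0\le q\le s\), obtain \(X_q\) from \(X\) by changing the last \(q\) occurrences of \(\sigma\) to \(\tau\). Then
\[
        Y=X_0\,\#\,X_1\,\#\cdots\#\,X_s
\]
is 3-free, and \(\sigma\) occurs in it exactly \(s(s+1)/2\) times.
\end{proposition}

For example, \(X=\sigma a\sigma\) gives \(Y=\sigma a\sigma\,\#\,\sigma a\tau\,\#\,\tau a\tau\).

\begin{proof}
The number of occurrences of \(\sigma\) in \(Y\) is \(s+(s-1)+\cdots+0=s(s+1)/2\).

Let \(n\) be the length of \(X\). Every prefix of \(Y\) consists of the \(q\) blocks \(X_0\#,\ldots,X_{q-1}\#\) followed by the first \(r\) letters of \(X_q\), for some \(0\le q\le s\) and \(0\le r\le n\). Call the corresponding vertex \(P(q,r)\). Suppose that three distinct vertices are collinear. One of them lies between the other two, so
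\begin{equation}\label{eq:between}
        P(q_2,r_2)=\lambda P(q_1,r_1)+(1-\lambda)P(q_3,r_3)
        \qquad\text{with }0<\lambda<1.
\end{equation}

\emph{The three positions agree.}
Define a linear map \(\pi\) by
\[
        \pi(e_x)=e_x\quad(x\in\Sigma),\qquad
        \pi(e_\tau)=e_\sigma,\qquad
        \pi(e_\#)=-v_n(X).
\]
It sends the total displacement of each block \(X_j\#\) to zero, so \(\pi(P(q,r))=v_r(X)\). Applying \(\pi\) to \eqref{eq:between} gives
\[
        v_{r_2}(X)=\lambda v_{r_1}(X)+(1-\lambda)v_{r_3}(X).
\]
If \(r_1\ne r_3\), this puts a vertex of \(X\) strictly between two others, although \(X\) is 3-free. Hence \(r_1=r_3\), and then the same equation gives \(r_2=r_1\). Write \(r\) for the common value. Since the three vertices of \(Y\) are distinct, \(q_1\ne q_3\).

\emph{The new coordinates lie on a convex graph.}
Let \(m\) be the number of occurrences of \(\sigma\) in \(X\) after position \(r\). The words \(X_0,\ldots,X_{q-1}\) together contain \(q(q-1)/2\) letters \(\tau\), and the first \(r\) letters of \(X_q\) contain \(\max\{0,q-m\}\) more. Thus \(P(q,r)\) has \(\#\)-coordinate \(q\) and \(\tau\)-coordinate \(f(q)\), where
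\[
        f(x)=\frac{x(x-1)}2+\max\{0,x-m\}.
\]
In these two coordinates, \eqref{eq:between} reads
\[
        q_2=\lambda q_1+(1-\lambda)q_3,
        \qquad
        f(q_2)=\lambda f(q_1)+(1-\lambda)f(q_3).
\]
But \(f\) is strictly convex on \(\R\), being the sum of a strictly convex quadratic and a convex function. As \(q_1\ne q_3\), this is a contradiction.
\end{proof}

\section{Iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the word of Proposition~\ref{prop:seed} and apply Proposition~\ref{prop:amplification} \(k\) times, always splitting \(\sigma\) and always with two fresh letters. The result is a 3-free word over \(3+2k\) letters. If \(s_k\) is its number of occurrences of \(\sigma\), then
\[
        s_0=4,\qquad
        \frac{s_{k+1}}2=\frac{s_k(s_k+1)}4\ge\Bigl(\frac{s_k}2\Bigr)^2,
\]
so \(s_k/2\ge2^{2^k}\). Given \(d\ge3\), take \(k=\lfloor(d-3)/2\rfloor\). The word then has at most \(d\) distinct letters and length at least \(s_k\). Therefore \(L(d)\ge2^{2^k}\), and
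\[
        \log_2\log_2L(d)\ge k\ge\frac d2-2.\qedhere
\]
\end{proof}

\end{document}
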